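\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf\large THE DELAYS FOR WHICH TWO SPECTRA DETERMINE A SECOND-ORDER FUNCTIONAL-DIFFERENTIAL PENCIL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the recovery of the pencil
$y''+\rho^2y=q_0(x)y(x-a_0)+2\rho q_1(x)y(x-a_1)$ on $(0,\pi)$ from two spectra, for arbitrary delays
$a_0,a_1\in(0,\pi).$ We prove that the spectra determine $q_0$ if and only if $5a_0\ge2\pi$ and
$a_0+4a_1\ge2\pi.$ In this region they also determine $q_1.$ No further hypothesis is needed when
$a_1\ge\pi/3,$ while for $a_1<\pi/3$ it suffices that $q_1$ be smooth, or nondegenerate, on $[3a_1,\pi].$
For all other delays we construct infinite iso-bispectral families of any prescribed finite smoothness.

\bigskip
{\large\bf 1. Introduction and main results}
\medskip

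The basic inverse problem for the equation with constant delay
$$
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
$$
where $q=0$ on $(0,a),$ asks for $q$ given the spectra corresponding to the conditions
\begin{equation}\label{bc}
y(0)=y^{(j)}(\pi)=0,\quad j=0,1,
\end{equation}
see \cite{Pik,FY,BY}. Its solution is unique for $a\ge2\pi/5$ (see \cite{BY,BoY}). Djuri\'c and Buterin
\cite{DB1,DB2} showed that uniqueness fails for every smaller $a>0.$

Buterin, Malyugina and Shieh \cite{BMS} posed the same problem for the pencil
\begin{equation}\label{eq}
y''(x)+\rho^2y(x)=q_0(x)y(x-a_0)+2\rho q_1(x)y(x-a_1),\quad 0<x<\pi.
\end{equation}
We call a pair $(q_0,q_1)$ of complex-valued functions {\it admissible} if $q_\nu\in W_2^\nu[a_\nu,\pi]$ and
$q_\nu=0$ on $(0,a_\nu).$ Let ${\cal L}_j$ denote the problem (\ref{eq}), (\ref{bc}). The delays are known,
and eigenvalues are counted with multiplicity.

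\medskip
{\bf Inverse Problem 1.} Recover an admissible pair from the spectra of ${\cal L}_0$ and ${\cal L}_1.$

\medskip
Theorem~2 of \cite{BMS} gives uniqueness of both coefficients provided that
\begin{equation}\label{old}
a_0\ge\frac{2\pi}5,\qquad a_1\ge\frac\pi2,\qquad a_0+a_1\ge\pi,\qquad \int_{a_1}^\pi q_1(x)\,dx=0.
\end{equation}
The second and third inequalities make the problem linear in $q_1$ and decouple it from $q_0.$ The case
$a_0+a_1<\pi$ was left open there, and we know of no later work that relaxes (\ref{old}).

The closest later result concerns another equation. Vojvodi\'c, Djuri\'c and Vladi\v{c}i\'c \cite{VDV}
considered two Dirac systems, differing in the sign of one of two delayed terms, with
$\pi/3\le a_1<2\pi/5$ and $a_1<a_2<\pi.$ They proved that four spectra determine the potentials exactly when
$2a_1+a_2/2\ge\pi;$ see also \cite{VVD} for Sturm--Liouville operators with two delays. With delays of at
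least $\pi/3,$ the characteristic functions are at most quadratic in the coefficients.

Here we allow all $a_0,a_1\in(0,\pi)$ and impose no condition on the mean of $q_1.$ The relevant region is
\begin{equation}\label{U}
5a_0\ge2\pi,\qquad a_0+4a_1\ge2\pi.
\end{equation}

{\bf Theorem 1. }{\it The two spectra determine $q_0$ for every admissible pair if and only if
(\ref{U}) holds.}

\medskip
{\bf Theorem 2. }{\it Let (\ref{U}) hold. If $a_1\ge\pi/3,$ then the two spectra determine $q_1$ on
$[a_1,\pi].$ If $a_1<\pi/3,$ they determine it outside $(2a_1,\pi-a_1).$ They determine it on this interval
too, among all admissible pairs, under either of the following conditions:

(i) $\int_x^\pi q_1(t)\,dt$ does not vanish identically on any subinterval of $[3a_1,\pi];$

(ii) $q_1\in C^\infty[3a_1,\pi].$}

\medskip
The necessity in Theorem~1 follows from a stronger statement.

\medskip
{\bf Theorem 3. }{\it Let (\ref{U}) fail and let $k\in{\mathbb N}.$ Then there are admissible pairs
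$(q_0^t,q_1^t),$ $t\in{\mathbb C},$ with $q_\nu^t\in C^k[0,\pi]$ and $\int_0^\pi q_1^t\,dx=0,$ which all have
the same two spectra, while the functions $q_0^t$ are pairwise distinct. If $a_0+4a_1<2\pi,$ the functions
$q_1^t$ can be taken pairwise distinct as well.}

\medskip
Thus, off the triangle $\pi/4<a_1<\pi/3,$ $2\pi-4a_1\le a_0<\pi,$ Inverse Problem~1 always has a unique
solution if and only if (\ref{U}) holds. One question remains open: we do not know whether conditions (i), (ii)
can be dropped in that triangle. Solvability conditions are not discussed here.

Two of our tools come from earlier work. Hankel eigenfunctions were first used to build counterexamples in
\cite{DB1,DB2}, and Case~1 in Section~6 is a smooth version of that construction. The stepwise recovery for
$a_1\ge\pi/3$ and Case~2 in Section~6 adapt the arguments of \cite{VDV} to the pencil. The triangle above and
the counterexamples for $a_0\ge2a_1$ involve cubic terms and need different arguments.

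Section~2 contains an expansion of the characteristic functions, which leads in Section~3 to the main
equation. Uniqueness is proved in Section~4. In Section~5 we solve an auxiliary integral equation, and in
Section~6 we prove Theorem~3.

\bigskip
{\large\bf 2. Characteristic functions}
\medskip

Let $S(x,\rho)$ solve (\ref{eq}) with $S(0,\rho)=0,$ $S'(0,\rho)=1.$ The spectrum of ${\cal L}_j$ is the
sequence of zeros of $\Delta_j(\rho)=S^{(j)}(\pi,\rho).$ Put
$$
s=2i\rho,\quad z^\sigma=e^{-s\sigma},\quad p_0(x)=q_0(x+a_0),\quad p_1(x)=-iq_1(x+a_1),
$$
with $p_\nu=0$ outside $[0,\pi-a_\nu].$ For a compactly supported function or measure $U,$ write
$\hat U=\int z^\sigma U(d\sigma).$

For a nonempty word $\alpha=\nu_1\ldots\nu_m$ in the letters $0,1,$ let $A_\alpha=\sum a_{\nu_j},$ let
$n_\alpha$ be the number of its zeros, and set
\begin{equation}\label{F}
F_\alpha=s^{-n_\alpha}z^{A_\alpha/2}\int\prod_{j=1}^m(1-z^{g_j})\,p_{\nu_j}(x_j)\,dx_j,
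\end{equation}
where $g_1=x_1$ and $g_j=x_j-x_{j-1}-a_{\nu_{j-1}}$ for $j>1.$ To the factor $p_{\nu_j}(x_j)$ we attach the
{\it segment} $[x_j,x_j+a_{\nu_j}].$ The integral is taken over all positions in which these segments lie in
$[0,\pi],$ in the given order and without overlapping. In particular, $F_\alpha=0$ if $A_\alpha\ge\pi.$

Since $(1-z^g)/s=\int_0^gz^\sigma d\sigma$ and $\sum g_j\le\pi-A_\alpha,$ we have $F_\alpha=\hat U_\alpha$
for a finite measure $U_\alpha$ supported in $[A_\alpha/2,\pi-A_\alpha/2].$ Let $U^0$ and $U^1$ be the sums of
the $U_\alpha$ over the words with an even and an odd number of ones, respectively.

\medskip
{\bf Lemma 1. }{\it We have}
\begin{equation}\label{rep}
\Delta_1(\pm\rho)+i\rho\Delta_0(\pm\rho)=e^{i\rho\pi}\big(1+\hat U^0\pm\hat U^1\big).
\end{equation}

{\it Proof.} Variation of constants gives
$$
S(x,\rho)=\frac{\sin\rho x}\rho+\sum_{\nu=0}^1(2\rho)^\nu\int_0^x\frac{\sin\rho(x-t)}\rho
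q_\nu(t)S(t-a_\nu,\rho)\,dt,
$$
$$
e^{-i\rho\pi}(\Delta_1+i\rho\Delta_0)=1+\sum_{\nu=0}^1(2\rho)^\nu\int_{a_\nu}^\pi
e^{-i\rho t}q_\nu(t)S(t-a_\nu,\rho)\,dt.
$$
Substitute the first identity repeatedly into the second; the process terminates. In the term corresponding to
$\alpha,$ the outermost variable is $t=A_\alpha+\sum g_j,$ and $\rho^{-1}\sin\rho g=e^{i\rho g}(1-z^g)/s.$
Hence this term is $F_\alpha,$ which proves (\ref{rep}) with the upper sign. Replacing $\rho$ by $-\rho$ in
(\ref{eq}) amounts to replacing $q_1$ by $-q_1,$ which gives the lower sign. $\hfill\Box$

\medskip
{\bf Lemma 2. }{\it The two spectra and the pair $(U^0,U^1)$ determine each other.}

\medskip
{\it Proof.} By (\ref{rep}), the pairs $(\Delta_0,\Delta_1)$ and $(U^0,U^1)$ determine each other. Moreover,
$\rho\Delta_0-\sin\rho\pi$ and $\Delta_1-\cos\rho\pi$ are
$O(\exp((\pi-\min a_\nu)|{\rm Im}\,\rho|)).$ By Hadamard's theorem, the zeros determine $\Delta_j$ up to a
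factor $e^{c_0+c_1\rho}.$ The asymptotics on the imaginary axis fix this factor. $\hfill\Box$

\bigskip
{\large\bf 3. Main equation}
\medskip

By Lemma~2, we have to find $p_0,p_1$ from the known measures $U^0,U^1.$ Call $\min\{\sigma,\pi-\sigma\}$
the {\it depth} of a point $\sigma.$ The depth of a value $p_\nu(x)$ is that of the midpoint $x+a_\nu/2$ of
its segment. Formula (\ref{F}) yields three facts.

(A) $U_\alpha$ vanishes at depths less than $A_\alpha/2.$

(B) $U_1$ is the sum of the density $-p_1(\sigma-a_1/2)$ and the atom $\int p_1$ at $a_1/2.$ On
$[a_0/2,\pi-a_0/2],$ the measure $U_0$ has density $\int_{\sigma-a_0/2}^\pi p_0.$ So $U_\nu$ up to a given
depth determines $p_\nu$ up to that depth.

(C) $U_{\mu\nu}$ and $U_{\nu\mu}$ involve $p_\mu$ only at depths not exceeding $\pi-a_\nu-a_\mu/2.$

For functions $f,g$ on $[0,\varepsilon],$ put $If(x)=\int_0^xf,$ $Jg(x)=\int_x^\varepsilon g$ and
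$$
T_gf(u)=\int_0^{\varepsilon-u}f(x)g(x+u)\,dx,\qquad X(f,g)=\int_0^\varepsilon(1-z^u)T_gf(u)\,du.
$$
Since $(1-z^{c+x})(1-z^{y-x})=(1-z^{y-x})-z^c(z^x-z^y),$ we have
\begin{equation}\label{pair}
\iint\limits_{0<x<y<\varepsilon}(1-z^{c+x})(1-z^{y-x})f(x)g(y)\,dx\,dy=X(f,g)-z^c\,\widehat{(If\cdot Jg)'}.
\end{equation}
From now on $a=a_1$ and $b=a_0.$ Given functions $p,f,r$ on $[0,\varepsilon],$ we write
$$
P=Ip,\quad D=If,\quad R=Jr,\quad W=(PD)',\quad V=(DR)'.
$$

{\bf Lemma 3. }{\it Let $0<\varepsilon<a,$ $0\le c\le\pi-3a-\varepsilon,$ and let $p_1$ be supported in
$[c,c+2a+\varepsilon].$ Put $p(y)=p_1(c+y)$ and $r(y)=p_1(c+2a+y)$ for $0\le y\le\varepsilon.$ Add to $p_1$
the function $f(x-c-a),$ where $f$ is supported in $[0,\varepsilon]$ and $\int f=0.$ Then $F_{11}$ changes by
\begin{equation}\label{even}
z^a\big(X(p,f)+X(f,r)\big)+z^{c+a}\hat W-z^{c+2a}\hat V,
\end{equation}
and $F_1+F_{111}$ changes by $z^{3a/2}$ times
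\begin{equation}\label{odd}
-z^c\hat f+\iiint\limits_{y_1<y_2<y_3}(1-z^{c+y_1})(1-z^{y_2-y_1})(1-z^{y_3-y_2})\,p(y_1)f(y_2)r(y_3)\,dy.
\end{equation}
Words containing four or more ones contribute nothing.}

\medskip
{\it Proof.} Four segments of length $a$ do not fit. A segment attached to $f(y_2)$ can only be preceded by
one attached to $p(y_1)$ with $y_1<y_2,$ and followed by one attached to $r(y_3)$ with $y_3>y_2.$ Now apply
(\ref{F}) and (\ref{pair}), noting that $Jf=-D.$ $\hfill\Box$

\bigskip
{\large\bf 4. Proof of the uniqueness statements}
\medskip

We assume (\ref{U}) and prove Theorem~2 together with the sufficiency in Theorem~1.

\medskip
{\it The case $a\ge\pi/3.$} Only words of at most two letters occur, so
$$
U^0=U_0+U_{00}+U_{11},\qquad U^1=U_1+U_{01}+U_{10}.
$$
By (A)--(C), the following procedure recovers both coefficients.

\medskip
{\bf Algorithm 1. }{\it (i) Find $U^0$ and $U^1$ by Lemma~2.

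(ii) From $U^1,$ find $p_1$ at depths less than $(a+b)/2.$ This gives $U_{11},$ because
$\pi-3a/2\le(a+b)/2.$

(iii) From $U^0-U_{11},$ find $p_0$ at depths less than $b.$ This gives $U_{00},$ because $\pi-3b/2\le b.$
Hence $U_0$ and $p_0$ are known completely.

(iv) Compute $U_{01}+U_{10},$ which is possible because $\pi-b-a/2\le(a+b)/2.$ Hence $U_1$ and $p_1$ are
known completely.}

\medskip
The inequalities in (ii) and (iii) are those in (\ref{U}). The one in (iv) reads $3b+2a\ge2\pi$ and is their
half-sum.

\medskip
{\it The case $a<\pi/3.$} Put $\varepsilon=\pi-3a.$ From (\ref{U}) we get $0<\varepsilon<a,$ $b>2a$ and
$a+b>\pi.$ Therefore
$$
U^0=U_0+U_{11},\qquad U^1=U_1+U_{111}.
$$
Let $(\tilde p_0,\tilde p_1)$ give the same spectra. By (A) and (B), the continuous function
$f(y)=(\tilde p_1-p_1)(a+y)$ is supported in $[0,\varepsilon]$ and has zero mean. In particular, $q_1$ is
determined outside $(2a,\pi-a).$

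Apply Lemma~3 with $c=0.$ The increment of $U^0$ is a sum of three measures, supported in
$$
[a,a+\varepsilon],\qquad [b/2,\pi-b/2],\qquad [2a,2a+\varepsilon].
$$
By (\ref{U}), these intervals do not overlap, and an atom can occur only at $a.$ So each measure vanishes.
The second gives $\tilde p_0=p_0,$ which proves the sufficiency in Theorem~1. The other two give
\begin{equation}\label{E}
DR=0,\qquad W(u)=\int_u^\varepsilon f(x)p(x-u)\,dx+T_rf(u),\quad 0<u<\varepsilon.
\end{equation}
Under condition (i) of Theorem~2, $R\ne0$ on a dense set, whence $D=0$ and $f=0.$

Now assume (ii), that is, $r\in C^\infty[0,\varepsilon].$ Let $O=\{y:D(y)\ne0\}.$ Then $R,$ $r$ and all
derivatives of $r$ vanish on $\overline O,$ while $D$ and $f$ vanish off $\overline O.$

Expression (\ref{odd}) equals zero. As $fR=0,$ this means
$$
\hat f=-\int_0^\varepsilon r(t)z^t\iint\limits_{0<y<x<t}(1-z^{-y})(1-z^{y-x})p(y)f(x)\,dy\,dx\,dt.
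$$
If $r(t)\ne0,$ then $D(t)=0.$ By (\ref{pair}) on $[0,t],$ with $-s$ in place of $s,$ the inner integral is
then $M(t)+\int_0^tz^{-u}Y(t,u)\,du,$ where $M(t)=\int_0^tfP$ and
$$
Y(t,u)=W(u)-\int_u^tf(x)p(x-u)\,dx=\int_t^\varepsilon f(x)p(x-u)\,dx+T_rf(u).
$$
The last equality follows from (\ref{E}). Consequently,
\begin{align}
f(\sigma)&=-M(\sigma)r(\sigma)-\int_\sigma^\varepsilon r(t)Y(t,t-\sigma)\,dt\label{O1}\\
&=-M(\sigma)r(\sigma)-\iint\limits_{\sigma<y<x<\varepsilon}p(y)f(x)r(x-y+\sigma)\,dy\,dx-T_r^2f(\sigma).
\label{O2}
\end{align}

Since $fr^{(j)}=0$ for all $j,$ differentiating either of the first two terms in (\ref{O2}) merely replaces
$r$ by $r'.$ So these terms are smooth. The operator $T_r$ maps $C^j[0,\varepsilon]$ into
$C^{j+1}[0,\varepsilon],$ and induction gives $f\in C^\infty[0,\varepsilon].$

All derivatives of $f$ vanish at $\varepsilon.$ This is clear if $\varepsilon\notin\overline O.$ Otherwise all
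derivatives of $r$ vanish there, and the claim follows from (\ref{O2}).

Next, $r=0$ near each $\sigma\in O,$ and $f=0$ near each $t$ with $r(t)\ne0.$ Hence (\ref{O1}) can be
differentiated on $O$ without boundary terms:
\begin{equation}\label{der}
f^{(j)}(\sigma)=(-1)^{j+1}\int_\sigma^\varepsilon r(t)\,(\partial_u^jY)(t,t-\sigma)\,dt,\quad\sigma\in O.
\end{equation}
For each $j,$ the function $\partial_u^jY$ is bounded for such $t.$ There are two possibilities.

Suppose that all derivatives of $f$ vanish at $0,$ so $f\in C_0^\infty({\mathbb R}).$ Then $Y(t,\cdot)$ is a
sum of two convolutions. Their smooth factors are $f$ and its restriction to $(t,\infty).$ Their other factors
are $p$ and $r,$ which have bounded variation when extended by zero. Placing one derivative on the latter
factors, we get $|\partial_u^jY|\le C\max|f^{(j-1)}|$ with $C$ independent of $j.$ By (\ref{der}),
$\max|f^{(j)}|\le C_1^j\max|f|.$ Thus $f$ is analytic and compactly supported, so $f=0.$

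Suppose instead that $f^{(m)}(0)$ is the first nonzero derivative at $0.$ Off $\overline O$ we have $W=0,$ and
differentiating the second equation in (\ref{E}) $m+1$ times gives
$$
f^{(m)}(0)r(u)=-\int_u^\varepsilon f^{(m+1)}(y-u)r(y)\,dy+(-1)^m\int_u^\varepsilon f^{(m+1)}(x)p(x-u)\,dx.
$$
Together with (\ref{der}), this shows that $\theta=|r|+|f^{(m+1)}|$ satisfies
$\theta(u)\le C\int_u^\varepsilon\theta$ on all of $(0,\varepsilon).$ By Gronwall's lemma $\theta=0.$ Hence
$f=0,$ a contradiction. Theorem~2 is proved. $\hfill\Box$

\bigskip
{\large\bf 5. An auxiliary integral equation}
\medskip

Write $H^j=W_2^j({\mathbb R}),$ $\check g(y)=g(-y)$ and $g^\sharp(y)=g(\varepsilon-y).$ We call $g$ {\it
symmetric} if $g^\sharp=g.$ Given $p$ and $r=p^\sharp,$ define an operator $K$ by
$$
\widehat{Kf}=\iiint\limits_{y_1<y_2<y_3}(z^{y_1}-z^{y_2})(z^{y_3-y_2}-1)\,p(y_1)f(y_2)r(y_3)\,dy.
$$
The substitution $y_j\to\varepsilon-y_{4-j}$ shows that $K(f^\sharp)=(Kf)^\sharp.$

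\medskip
{\bf Lemma 4. }{\it Let $k\in{\mathbb N}$ and $0<4\eta\le\varepsilon.$ There exist $p,f\in H^k,$ supported in
$[0,\varepsilon],$ such that $\int p=0,$ $f^\sharp=-f,$ $Kf=f,$ and $DR$ is a nonzero function supported in
$[0,\eta].$}

\medskip
By the scaling $p\to\gamma p(\gamma\,\cdot),$ $f\to f(\gamma\,\cdot),$ we may assume that $\eta=10$ and
$\varepsilon\ge40.$ Put $\kappa=k+1,$ fix an integer $n\ge\kappa(\varepsilon+1),$ and let
$$
\ell_1=\big(y^\kappa(1-y)^\kappa\big)'\ \mbox{ on }[0,1],\qquad
u=\big((y-3)^{n+2\kappa+1}(4-y)^{n+1}\big)''\ \mbox{ on }[3,4],
$$
both being zero elsewhere. Then $\ell_1\in H^k,$ $u\in H^{n-1},$ and
$$
\int\ell_1=\int u=\int yu=0,\qquad\int y\ell_1\ne0,\qquad\int y^2u\ne0.
$$
The function $B_0=\ell_1*\check u$ is supported in $[-4,-2].$ Convolution with it raises Sobolev smoothness by
$n+\kappa,$ since $B_0^{(n+\kappa)}$ is a finite measure.

Let ${\cal X}$ be the Banach space of triples $\xi=(v,r_1,r_2)\in H^{n-1}\times H^k\times H^k$ with supports in
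$[4,9],$ $[4,9]$ and $[10,\varepsilon/2+3],$ respectively. Let ${\cal Y}$ consist of the functions in
$H^{2n+k}$ supported in $[0,\varepsilon/2+1].$ Put $\Lambda\xi=B_0*(r_1+r_2)-v.$

\medskip
{\bf Lemma 5. }{\it There is a bounded linear map ${\cal R}:{\cal Y}\to{\cal X}$ with
$\Lambda{\cal R}\varphi=\varphi.$ There is also $\xi_0\in{\cal X}$ with $\Lambda\xi_0=u+\ell_1*\check B_0.$}

\medskip
{\it Proof.} Integration by parts gives $\hat B_0=z^{-4}(A_1+zC_1)(A_2+zC_2).$ Here $A_1,$ $C_1,$ $A_2,$ $C_2$
are polynomials in $1/s$ whose exact orders at infinity are $s^{-\kappa},$ $s^{-\kappa},$ $s^{-n},$
$s^{-n-2\kappa}.$

Read $z^\sigma$ as the right shift by $\sigma$ and $s$ as differentiation. On distributions vanishing near
$-\infty,$ a rational function of order $O(s^j)$ acts as a differential operator plus convolution with an
exponential polynomial on $[0,\infty).$ This action respects products, loses at most $j$ derivatives locally,
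and does not extend supports to the left. There is a mirror action on distributions vanishing near $+\infty.$
Use the first action for ${\cal E}_+$ and the second for ${\cal E}_-$ in the locally finite series
$$
{\cal E}_+=z^4\prod_{j=1}^2\sum_{m\ge0}\frac{(-zC_j)^m}{A_j^{m+1}},\qquad
{\cal E}_-=z^2\prod_{j=1}^2\sum_{m\ge0}\frac{(-z^{-1}A_j)^m}{C_j^{m+1}}.
$$
Then $B_0*{\cal E}_\pm\varphi=\varphi.$ For $\varphi\in{\cal Y},$ the function ${\cal E}_+\varphi$ vanishes for
$y<4,$ and ${\cal E}_+$ loses at most $n+\kappa$ derivatives. Similarly, ${\cal E}_-\varphi$ vanishes for
$y>\varepsilon/2+3.$ On $[10,\infty)$ only the terms with $m+1\le\varepsilon/2$ contribute to it, so there
${\cal E}_-$ loses at most $n+\kappa(\varepsilon+1)\le2n$ derivatives.

Take smooth cut-offs with $\chi_1=1$ for $y\le8,$ $\chi_1=0$ for $y\ge9,$ $\chi_2=0$ for $y\le10$ and
$\chi_2=1$ for $y\ge11.$ Set
$$
r_1=\chi_1{\cal E}_+\varphi,\qquad r_2=\chi_2{\cal E}_-\varphi,\qquad v=B_0*(r_1+r_2)-\varphi.
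$$
The value of $B_0*g$ at $y$ depends only on $g$ on $[y+2,y+4].$ Hence $v=0$ outside $[4,9],$ and
${\cal R}\varphi=(v,r_1,r_2)$ is the required map.

For $\xi_0,$ continue the polynomial $u$ beyond $y=4$ and cut it off smoothly on $[4,5].$ Call the result
$u_e.$ Then $\varphi_0=u_e+\ell_1*\check B_0$ belongs to $H^{n+\kappa+k}.$ Take
$r_1=\chi_1{\cal E}_+\varphi_0,$ $r_2=0$ and $v=B_0*r_1-u-\ell_1*\check B_0.$ Since $u_e=u$ for $y\le4,$ this
triple lies in ${\cal X}.$ $\hfill\Box$

\medskip
{\it Proof of Lemma 4.} We look for $f=d-d^\sharp.$ Since $K$ commutes with the reflection, it suffices to make
$d-Kd$ symmetric.

{\it Step 1: a fixed point.} Take $\omega\in C_0^\infty(0,1)$ with $\int\omega=1,$ and put
$w_1=-\omega'(y-3),$ $w_2=\omega'(y-9).$ For $\tau>0$ and $\xi\in{\cal X},$ let
$$
d_1=u+\tau w_1,\quad d_2=\tau w_2,\quad d=d_1+d_2,\quad\ell=\ell_1+\tau v,\quad
B=\ell_1*\check d_1+\ell*\check d_2,
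$$
$$
G=d+v+\ell*\check B-\ell_1*\check d_1*r_1-B*r_2.
$$
Expanding in $\tau,$ we get
$$
G=u+\ell_1*\check B_0-\Lambda\xi+\tau N(\tau,\xi).
$$
One term of $N$ is $v*\check B_0\in H^{2n+k}.$ Each of the others has a smooth factor $w_j$ or $\check w_j.$
All terms are supported in $[0,\varepsilon].$ Thus $N$ is a continuous polynomial map of $(\tau,\xi)$ into
$H^{2n+k}.$

Choose a smooth $\chi$ with $\chi+\chi^\sharp=1$ and $\chi=0$ for $y\ge\varepsilon/2+1.$ Choose a symmetric
$\psi\in C_0^\infty(\varepsilon/2-1,\varepsilon/2+1)$ with $\int\psi=1.$ Put
$$
\Pi N=\chi\,(N-N^\sharp)-\psi\int\chi\,(N-N^\sharp).
$$
Then $\Pi N\in{\cal Y},$ $\int\Pi N=0,$ and $N-\Pi N$ is symmetric. For small $\tau,$ the contraction
principle gives a solution of
$$
\xi=\xi_0+\tau{\cal R}\Pi N(\tau,\xi)
$$
in the unit ball about $\xi_0.$ For this solution, $G=\tau(N-\Pi N)$ is symmetric.

{\it Step 2: moments.} Integrating $\Lambda\xi=u+\ell_1*\check B_0+\tau\Pi N$ gives $\int v=0.$ Each
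convolution in $G$ therefore has two factors of zero mean, so its moments of orders $0$ and $1$ vanish. Also
$\int yd_1=\tau$ and $\int yd_2=-\tau,$ whence $\int d=\int yd=0.$ Now $\int(y-\varepsilon/2)G=0$ gives
$\int yv=0.$

It follows that $B=\ell_1*\check d+\tau^2v*\check w_2$ has zero moments of orders $0,1,2.$ As $\tau\to0,$
$$
\beta:=\int y^3\check B\to3\int y\check\ell_1\int y^2u\ne0.
$$
Fix a small $\tau$ with $\beta\ne0,$ and put $h=\beta^{-1}\check B*(\varepsilon/2-y)_+^3.$ Since $\check B$ is
supported in $[0,10],$ we have $h=1$ for $y\le\varepsilon/2$ and $h=0$ for $y\ge\varepsilon/2+10.$ The function
$B*\check B$ is even and annihilates cubic polynomials. Hence
$$
B*h=(2\beta)^{-1}B*\check B*|\varepsilon/2-y|^3
$$
is symmetric.

{\it Step 3: the solution.} Let $r_3\in H^k$ equal $\tau^{-2}h$ for $y\ge3$ and vanish for $y\le0.$ Choose it
on $(0,3)$ so that $\int(r_1+r_2+r_3)=0.$ Put
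$$
r=r_1+r_2+r_3+\ell^\sharp,\qquad p=r^\sharp,\qquad f=d-d^\sharp.
$$
Then $\int p=0.$ The $r_j$ vanish for $y\ge\varepsilon-10,$ so $p=\ell$ on $[0,10].$

We compute $Kd.$ For $y_2\in{\rm supp}\,d_j,$ the integral over $y_1$ equals $\hat L_j,$ where $L_1=\ell_1$ and
$L_2=\ell.$ As $\int d_j=0,$ the parts $r_1,$ $r_2$ and $\ell^\sharp$ of $r$ contribute
$$
\ell_1*\check d_1*r_1,\qquad B*r_2,\qquad \ell^\sharp*B=(\ell*\check B)^\sharp.
$$
The function $\check d_j*h$ vanishes on $(-\infty,0],$ and its integral is $-\int yd_j.$ So $r_3$ contributes
$$
\tau^{-2}\sum_{j=1}^2\Big(L_j*\check d_j*h+L_j\int yd_j\Big)=\tau^{-2}B*h-v.
$$
Altogether,
$$
d-Kd=G-\big(\ell*\check B+(\ell*\check B)^\sharp\big)-\tau^{-2}B*h,
$$
which is symmetric. Thus $Kf=f.$

Finally, $D$ is supported in $[3,4]\cup[9,10]$ and in the mirror image of this set. On the mirror image,
$R(y)=\int_0^{\varepsilon-y}\ell=0.$ On $[3,4]$ we have $R'=-\tau^{-2}$ and $D\not\equiv0,$ so
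$DR\not\equiv0.$ $\hfill\Box$

\bigskip
{\large\bf 6. Iso-bispectral pencils}
\medskip

{\it Proof of Theorem 3.} By Lemma~2, it suffices to construct $p_0,p_1$ depending on $t$ so that $U^0$ and
$U^1$ do not depend on $t.$

The first two cases share a preparation, in which the operators $I,J,T_r$ refer to $[0,\eta].$ Take
$f\in C^\infty[0,\eta]$ with zero mean, equal to $y^{k+2}$ near $0$ and vanishing near $\eta.$ Extend it by
zero. For $g=-f'$ or $g=if,$ differentiating the equation
$$
T_rf(u)=\int_u^\eta f(y-u)r(y)\,dy=g(u),\quad0\le u\le\eta,
$$
$k+3$ times gives a Volterra equation of the second kind with a smooth kernel. So there is a solution
$r\in C^\infty[0,\eta]$ vanishing near $\eta.$ Extend it to a function in $C_0^\infty(-\eta,\eta)$ with zero
mean. We shall use the identities
\begin{equation}\label{id}
(T_rD)'=-T_rf,\qquad(T_rf)'=-T_rf',\qquad\int_0^\eta\varphi R=\int_0^\eta T_r\varphi.
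\end{equation}

{\it Case 1: $5b<2\pi.$} Let $\eta<\min\{b/2,\pi-5b/2\}$ and $T_rf=-f'.$ Put $p_1=0$ and
$$
p_0(x)=r(x-3b/2)+t\big[f(x-b/2)-(DR)(x-b)\big].
$$
By (\ref{id}), $T_rD=f$ and $\int DR=0.$ The only non-overlapping segments are one attached to $f$ followed by
one attached to $r.$ By (\ref{F}) and (\ref{pair}), the $t$-dependent part of $F_0$ is
$-ts^{-1}(z^b\hat f-z^{3b/2}\widehat{DR}),$ and $F_{00}$ is its negative.

\medskip
{\it Case 2: $b+4a<2\pi$ and $b<2a.$} Let $\eta<\min\{b/2,\,a-b/2,\,\pi-2a-b/2\}$ and $T_rf=if.$ Put
\begin{align*}
p_1(x)&=r(x-a-b/2)+t\big[f(x-b/2)+i(fR)(x-a)\big],\\
p_0(x)&=-t\big[if'(x-a+b/2)+V'(x-a)\big].
\end{align*}
By (\ref{id}), $\int fR=0$ and $T_rf'=-if'.$ The segments attached to the four $t$-dependent terms all contain
the point $a+\eta.$ The only non-overlapping segments are one attached to $f$ or $f'$ followed by one attached
to $r.$ Hence (\ref{F}) and (\ref{pair}) give
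$$
F_{11}=-t\big(iz^a\hat f+z^{a+b/2}\hat V\big)=-F_0,\qquad
F_{01}=t\big(z^{(a+b)/2}\hat f+iz^{3a/2}\widehat{fR}\big).
$$
The $t$-dependent part of $F_1$ equals $-F_{01},$ and all other words contribute nothing.

\medskip
{\it Case 3: $b+4a<2\pi$ and $b\ge2a.$} Here $3a<\pi,$ and we can choose $\varepsilon$ with
$$
\max\{0,a+b-\pi\}<\varepsilon<\min\{a,\pi-3a\}.
$$
Put $c=(\pi-3a-\varepsilon)/2.$ Take a positive $\eta\le\min\{\varepsilon/4,(\pi-a-b+\varepsilon)/2\},$ and
require in addition that $\eta<b/2-a$ if $b>2a.$ Let $p,f$ and $r=p^\sharp$ be given by Lemma~4 with $k+2$ in
place of $k.$ Then $D^\sharp=D$ and $R=P^\sharp.$ So $V'=(W')^\sharp,$ where $V$ is supported in $[0,\eta]$ and
$W$ in $[\varepsilon-\eta,\varepsilon].$ Put
\begin{align*}
p_1(x)&=p(x-c)+tf(x-c-a)+r(x-c-2a),\\
p_0(x)&=t\big[W'(x+b/2-c-a)-V'(x+b/2-c-2a)\big].
\end{align*}
The midpoints of the segments attached to $p_0$ lie within $(a-\varepsilon)/2+\eta\le(\pi-b)/2$ of $\pi/2.$
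Hence $p_0$ is supported in $[0,\pi-b].$

Apply Lemma~3. Reflection gives $X(g_1^\sharp,g_2^\sharp)=X(g_2,g_1),$ so $X(p,f)+X(f,r)=0.$ By (\ref{even}),
the $t$-dependent part of $F_{11}$ is therefore
$$
t\big(z^{c+a}\hat W-z^{c+2a}\hat V\big)=-F_0.
$$
In (\ref{odd}), split the first factor as $1-z^{c+y_1}.$ The integral arising from $1$ changes sign under
$y_j\to\varepsilon-y_{4-j},$ so it vanishes. What remains of (\ref{odd}) is $z^c(\widehat{Kf}-\hat f)=0.$

It remains to consider words of at least two letters that contain a zero. Two segments do not overlap only if
the distance between their midpoints is at least half the sum of their lengths. This leaves just two
possibilities involving $p_0:$

-- a segment attached to $W'(y)$ followed by one attached to $r(y_3),$ where $y_3-y\ge b/2-a;$

-- a segment attached to $p(y_1)$ followed by one attached to $V'(y),$ where $y-y_1\ge b/2-a.$

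\noindent Neither pair extends to a triple. If $b>2a,$ both are excluded by the choice of $\eta.$ If $b=2a,$
then (\ref{pair}) gives
$$
F_{01}+F_{10}=ts^{-1}z^{3a/2}\Big(X(W',r)-X(p,V')-z^c\widehat{(WR)'}-z^c\widehat{(PV)'}\Big).
$$
The first two terms cancel by reflection. Since $DR=0$ on $[\eta,\varepsilon],$ we have $WR=0,$ and by
reflection $PV=0.$ So this sum vanishes as well.

In all three cases the coefficients belong to $C^k[0,\pi]$ and $\int p_1=0.$ The terms multiplied by $t$ in
each formula have non-overlapping supports, and the first of them is nonzero. Thus $q_0^t$ depends injectively
on $t,$ and in Cases 2 and 3 so does $q_1^t.$ This proves Theorem~3, and with it the necessity in Theorem~1.
$\hfill\Box$

\end{document}
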